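\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{S}}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\bwt}{bwt}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\QPD}{QPD}
\DeclareMathOperator{\QBPD}{QBPD}
\DeclareMathOperator{\PD}{PD}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Quantum pipe dreams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Double Schubert polynomials are generating functions both of pipe dreams and of bumpless pipe dreams. Le, Ouyang, Tao, Restivo and Zhang extended the bumpless formula to quantum double Schubert polynomials. They asked for an extension of the ordinary formula, and for a weight-preserving bijection between the two. We give such a formula: a quantum pipe dream is a pipe dream in which the elbows of each column may be joined in any order and crosses may be paired into dominoes. The proof erases loops from walks in the quantum Bruhat graph. We then show that our column weights are forced in every model built from independent columns. It follows that no such model has finitely many tiles, and that none is in weight-preserving bijection with quantum bumpless pipe dreams.
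\end{abstract}

\maketitle

\section{Introduction}

The best known combinatorial description of Schubert polynomials uses pipe dreams, which are tilings of a staircase by crosses and elbows \cite{BB,BJS,FK96}. If $\PD(w)$ is the set of reduced pipe dreams of a permutation $w$, then
\begin{equation}\label{eq:classical}
\g_w(x,y)=\sum_{P\in\PD(w)}\ \prod_{\text{crosses }(i,j)\text{ of }P}(x_i-y_j).
\end{equation}
Lam, Lee and Shimozono gave a second description by bumpless pipe dreams \cite{LLS}. Gao and Huang found a canonical bijection between the two families that preserves weights at $y=0$ \cite{GH}.

In the quantum cohomology of the flag variety, the role of Schubert polynomials is played by the quantum Schubert polynomials of Fomin, Gelfand and Postnikov \cite{FGP}. Their double versions $\g^q_w(x,y)$ were introduced in \cite{CF,KM} and represent equivariant quantum Schubert classes \cite{LS}. Le, Ouyang, Tao, Restivo and Zhang \cite{QBPD} wrote $\g^q_w(x,y)$ as a signed sum over quantum bumpless pipe dreams (QBPDs). In \cite[Section~5]{QBPD} they asked for a quantum version of \eqref{eq:classical}, and for a bijection from the resulting objects to QBPDs that preserves monomial weights.

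We answer the first question by defining \emph{quantum pipe dreams} (QPDs) and proving that
\begin{equation}
\g^q_w(x,y)=\sum_{P\in\QPD(w)}\bwt(P);
\end{equation}
see Theorem~\ref{thm:main}. In an ordinary pipe dream, the elbows of a column are joined from top to bottom. In a QPD they may be joined in any order, and a pipe that drops from row $a$ to row $b$ contributes $-q_a\cdots q_{b-1}$. As in \cite{QBPD}, a vertical domino contributes $q_i$. Equivalently, we obtain a cancellation-free rule for splitting off the variable $y_1$ (Theorem~\ref{thm:branch}).

We answer the second question negatively for all models that, like \eqref{eq:classical}, are built from independent columns. The column weights of such a model are uniquely determined (Theorem~\ref{thm:unique}). Consequently the model cannot be made from finitely many tiles, although the bumpless model is. It also admits no weight-preserving bijection to QBPDs.

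At $q=0$, the chains in our proof are a transposed form of those of Lenart and Sottile \cite{LeS}. Related chains occur in quantum Pieri rules \cite{Pos,Sam}. The proof adapts the classical expansion of a matrix inverse into self-avoiding paths and complementary minors \cite{Vie}. The extra difficulty is that a loop permutes the pipes. We cancel these loops by a cyclic identity in the spirit of Fomin and Kirillov \cite{FK99}, which we prove using the Toda limit of \cite{BMO}.

We do not solve two larger problems. We give no cancellation-free formula for the full monomial expansion. We also give no positive rule for quantum Schubert structure constants, of the kind that Hodges and Yin \cite{HY} recently found at $q=0$.

Section~\ref{background} collects background. In Section~\ref{qpd} we define QPDs and state the main theorem. Section~\ref{walks} generates all QPDs of a permutation by walks, Section~\ref{stability} treats stability, and Section~\ref{proofmain} proves the theorem. Section~\ref{unique} proves uniqueness and its consequences, Section~\ref{cancel} gives a class of permutations with no cancellation, and Section~\ref{future} lists open problems.

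\section{Background}\label{background}

Let $[n]=\{1,\dots,n\}$. Permutations in $S_n$ are written in one-line notation and composed as functions. We write $\ell(w)$ for the number of inversions of $w$ and $w_0$ for the longest element. The transposition of $a$ and $b$ is $t_{ab}$, and $s_i=t_{i,i+1}$. For $v\in S_{n-1}$, let $1\times v\in S_n$ be the permutation $1,\,v(1)+1,\dots,v(n-1)+1$, and let $1^j\times v$ be the result of applying this operation $j$ times. Put $q_{ab}=q_aq_{a+1}\cdots q_{b-1}$ for $a<b$. We grade polynomials by $\deg x_i=\deg y_j=1$ and $\deg q_i=2$.

\subsection{The quantum Bruhat graph}
If $a<b$ and $u(a)<u(b)$, then
\begin{equation}\label{eq:length}
\ell(ut_{ab})=\ell(u)+1+2\,\#\{i: a<i<b,\ u(a)<u(i)<u(b)\}.
\end{equation}
For $a<b$, the quantum Bruhat graph has an edge $u\to ut_{ab}$ when $\ell(ut_{ab})-\ell(u)$ equals $1$ or $1-2(b-a)$. We need only the edges that move the entry $1$.

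\begin{definition}\label{def:step}
Let $u\in S_n$ with $u(k)=1$, and let $j\in[n]\setminus\{k\}$. The \emph{defect} of the step from $k$ to $j$ is
\[
\delta(u,j)=\ell(ut_{kj})-\ell(u)-1+2\max(k-j,0).
\]
The step is \emph{allowed} if $\delta(u,j)=0$. Its \emph{weight} $c(u,j)$ is $1$ if it is allowed and $j>k$, is $-q_{jk}$ if it is allowed and $j<k$, and is $0$ otherwise.
\end{definition}

By \eqref{eq:length},
\begin{equation}\label{eq:defect}
\delta(u,j)=\begin{cases}
2\,\#\{i: k<i<j,\ u(i)<u(j)\},& j>k,\\
2\,\#\{i: j<i<k,\ u(i)>u(j)\},& j<k.
\end{cases}
\end{equation}
In particular, defects are nonnegative.

\subsection{Quantum double Schubert polynomials}
A \emph{matching} of a finite set $U$ of positive integers is a set $M$ of disjoint pairs $\{i,i+1\}\subseteq U$. Define
\begin{equation}
D_U(t)=\sum_M\ \prod_{\{i,i+1\}\in M}q_i\prod_{i\in U\text{ unmatched}}(x_i-t).
\end{equation}
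This is the principal minor indexed by $U$ of the tridiagonal matrix with diagonal entries $x_i-t$, superdiagonal entries $q_i$ and subdiagonal entries $-1$. For $k\notin U$, sorting matchings by the partner of $k$ gives
\begin{equation}\label{eq:D}
D_{U\cup\{k\}}(t)=(x_k-t)D_U(t)+\sum_{j\in U,\ |j-k|=1}q_{\min(j,k)}D_{U\setminus\{j\}}(t).
\end{equation}

Let $\partial^y_if=(f-s_if)/(y_i-y_{i+1})$, where $s_i$ exchanges $y_i$ and $y_{i+1}$. Let $\partial^y_u$ be the product of these operators along a reduced word for $u$. Following \cite{CF,KM}, for $w\in S_n$ set
\begin{equation}\label{eq:def}
\g^q_w(x,y)=(-1)^{\ell(ww_0)}\,\partial^y_{ww_0}\prod_{k=1}^{n-1}D_{[k]}(y_{n-k}).
\end{equation}
These polynomials are unchanged by the inclusion $S_n\subset S_{n+1}$, and $\g^q_{s_k}=\sum_{i\le k}(x_i-y_i)$. Our proof of the main theorem uses one further result.

\begin{theorem}[Quantum Monk rule \cite{LS}]\label{thm:monk}
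For every permutation $w$ and every $k\ge1$,
\[
\sum_{i\le k}(x_i-y_{w(i)})\,\g^q_w
=\sum_{\substack{a\le k<b\\ \ell(wt_{ab})=\ell(w)+1}}\g^q_{wt_{ab}}
+\sum_{\substack{a\le k<b\\ \ell(wt_{ab})=\ell(w)+1-2(b-a)}}q_{ab}\,\g^q_{wt_{ab}},
\]
where $a$ and $b$ range over the positive integers.
\end{theorem}

\section{Quantum pipe dreams}\label{qpd}

\begin{definition}\label{def:column}
A \emph{route} in $[N]$ is a sequence $\gamma=(k_0,\dots,k_m)$ of distinct elements of $[N]$, with $m\ge0$ and $k_m=N$. A \emph{column of height $N$} consists of a route $\gamma$ and a matching of $[N]\setminus\gamma$. Its cells are numbered $1,\dots,N$ from the top. The cells in $\gamma$ are \emph{elbows}, the matched pairs are \emph{dominoes}, and the other cells are \emph{crosses}.

A pipe enters each cell from the left. The pipe entering in row $k_0$ leaves through the top of the column. For $i\ge1$, the pipe entering in row $k_i$ leaves to the right in row $k_{i-1}$. All other pipes go straight across. If $k_{i-1}>k_i$, we say that a pipe \emph{drops} from row $k_i$ to row $k_{i-1}$.
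\end{definition}

Label the top exit $1$ and the right exit in row $r$ by $r+1$. The column then has the permutation $\sigma_\gamma\in S_N$ given by
\begin{equation}\label{eq:sigma}
\sigma_\gamma(k_0)=1,\qquad \sigma_\gamma(k_i)=k_{i-1}+1\quad(i\ge1),\qquad \sigma_\gamma(r)=r+1\quad(r\notin\gamma).
\end{equation}
Starting from $k_m=N$ and working backward, one recovers $\gamma$ from $\sigma_\gamma$.

\begin{definition}\label{def:qpd}
A \emph{quantum pipe dream} $P$ of size $n$ is a sequence of columns of heights $n,n-1,\dots,1$, placed from left to right with their tops aligned. Its permutation is the $w\in S_n$ for which the pipe entering in row $i$ leaves through the top of column $w(i)$. Its \emph{binomial weight} $\bwt(P)$ is the product of
\begin{itemize}
\item $x_i-y_j$ for each cross in row $i$ and column $j$;
\item $q_i$ for each domino in rows $i$ and $i+1$;
\item $-q_{ab}$ for each drop from row $a$ to row $b$.
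\end{itemize}
We call $P$ \emph{reduced} if $\deg\bwt(P)=\ell(w)$. The set of reduced quantum pipe dreams with permutation $w$ is denoted $\QPD(w)$.
\end{definition}

A QPD with no dominoes and no drops is an ordinary pipe dream. For these, reducedness has its usual meaning: the number of crosses is $\ell(w)$.

\begin{example}
In size $5$, give the first column the route $(2,4,1,3,5)$, and give every other column the increasing route through all its cells. The permutation is $51234$, of length $4$. The weight is $-q_1q_2q_3$, of degree $6$. So this QPD is not reduced.
\end{example}

\begin{theorem}\label{thm:main}
For every $w\in S_n$,
\[
\g^q_w(x,y)=\sum_{P\in\QPD(w)}\bwt(P).
\]
\end{theorem}

\begin{figure}[h]
\[
\begin{matrix}+&+&+&0\\+&0&0\\0&1\\1\end{matrix}\qquad
\begin{matrix}\sqcap&+&+&0\\\sqcup&0&0\\0&1\\1\end{matrix}\qquad
\begin{matrix}+&1&0&0\\+&0&1\\0&2\\1\end{matrix}\qquad
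\begin{matrix}\sqcap&1&0&0\\\sqcup&0&1\\0&2\\1\end{matrix}\qquad
\begin{matrix}1&0&0&0\\2&1&1\\0&2\\3\end{matrix}
\]
\caption{The five elements of $\QPD(4213)$. In each column the elbow in row $k_i$ is labeled $i$. Crosses are marked $+$, and $\sqcap,\sqcup$ are the halves of a domino.}
\label{fig:4213}
\end{figure}

\begin{example}
The weights in Figure~\ref{fig:4213} add up to
\[
\g^q_{4213}(x,y)=\bigl((x_1-y_1)(x_2-y_1)+q_1\bigr)\bigl((x_1-y_2)(x_1-y_3)-q_1\bigr)-q_1q_2,
\]
which agrees with the computation in \cite[Section~3]{QBPD}.
\end{example}

Let the \emph{monomial weight} $\wt(P)$ be the value of $\bwt(P)$ at $y=0$.

\begin{corollary}
The quantum Schubert polynomial of $w$ is $\g^q_w(x)=\sum_{P\in\QPD(w)}\wt(P)$.
\end{corollary}

\subsection{Walks of the entry $1$}\label{walks}

Let $w\in S_n$. A \emph{walk from $w$} is a sequence $\omega=(k_0,\dots,k_m)$ in $[n]$ with $w(k_0)=1$ and $k_{i-1}\ne k_i$ for all $i$. Set
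\[
u_0=w,\qquad u_i=u_{i-1}t_{k_{i-1}k_i},\qquad w\omega=u_m,\qquad c(w,\omega)=\prod_{i=1}^m c(u_{i-1},k_i).
\]
Thus $u_i(k_i)=1$ for every $i$. The walk is \emph{allowed} if all its steps are allowed.

For the rest of this subsection let $n\ge2$. Let $R(w)$ be the set of all routes in $[n]$ that start at $w^{-1}(1)$. For $\gamma\in R(w)$, the permutation $w\gamma$ ends in $1$, so there is a unique $v_\gamma\in S_{n-1}$ with
\[
w\gamma=v_\gamma(1)+1,\ \dots,\ v_\gamma(n-1)+1,\ 1.
\]
Since a route repeats no position, $(w\gamma)(k_{i-1})=w(k_i)$, while $(w\gamma)(r)=w(r)$ for $r\notin\gamma$. Comparing with \eqref{eq:sigma} gives
\begin{equation}\label{eq:factor}
w=(1\times v_\gamma)\,\sigma_\gamma.
\end{equation}
Every column of height $n$ with route $\gamma=(k_0,\dots,k_m)$ has weight of degree
\[
d(\gamma)=(n-1-m)+2\sum_{i=1}^m\max(k_{i-1}-k_i,0).
\]
Because $\ell(w\gamma)=\ell(v_\gamma)+n-1$, the defects along $\gamma$ telescope to
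\begin{equation}\label{eq:telescope}
\sum_{i=1}^m\delta(u_{i-1},k_i)=\ell(v_\gamma)+d(\gamma)-\ell(w).
\end{equation}

\begin{lemma}\label{lem:generate}
Let $P$ be a quantum pipe dream of size $n$ whose first column has route $\gamma$, and let $P'$ consist of its other columns. Then $P\in\QPD(w)$ if and only if $\gamma$ is an allowed walk from $w$ and $P'\in\QPD(v_\gamma)$.
\end{lemma}

\begin{proof}
If $P'$ has permutation $v$, then $P$ has permutation $(1\times v)\sigma_\gamma$. By \eqref{eq:factor}, this is $w$ exactly when $\gamma\in R(w)$ and $v=v_\gamma$. In that case \eqref{eq:telescope} gives
\[
\deg\bwt(P)-\ell(w)=\sum_{i=1}^m\delta(u_{i-1},k_i)+\bigl(\deg\bwt(P')-\ell(v)\bigr).
\]
Defects are nonnegative, so by induction on the size the left side is nonnegative for every quantum pipe dream. Hence it vanishes if and only if every defect vanishes and $P'$ is reduced.
\end{proof}

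So $\QPD(w)$ is generated as follows. Move the entry $1$ to the last position by allowed steps, never revisiting a position. Choose a matching of the unvisited positions. Then delete the $1$, lower the other entries by one, and repeat.

Write $y'=(y_2,y_3,\dots)$. By Lemma~\ref{lem:generate} and induction on $n$, Theorem~\ref{thm:main} is equivalent to the following branching rule.

\begin{theorem}\label{thm:branch}
For $n\ge2$ and $w\in S_n$,
\begin{equation}\label{eq:branch}
\g^q_w(x,y)=\sum_{\gamma\in R(w)}c(w,\gamma)\,D_{[n]\setminus\gamma}(y_1)\,\g^q_{v_\gamma}(x,y').
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{eq:factor}, distinct routes give distinct permutations $v_\gamma$. Thus \eqref{eq:branch} is cancellation-free as an expansion in the polynomials $\g^q_v(x,y')$. Each nonzero coefficient is a signed monomial in $q$ times a single principal minor.
\end{remark}

\subsection{Stability}\label{stability}
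For $w\in S_n$, let $w^+\in S_{n+1}$ be its extension fixing $n+1$. Given a QPD of size $n$, add an elbow at the bottom of each column, make it the last term of the route, and add a new column of height $1$.

\begin{lemma}
This operation is a weight-preserving bijection $\QPD(w)\to\QPD(w^+)$.
\end{lemma}

\begin{proof}
The operation creates no crosses, dominoes or drops, so it preserves weights. The case $n=1$ is immediate. For $n\ge2$, the last step of a route from $w^+$ exchanges the entries $1$ and $n+1$. By \eqref{eq:defect}, that step is allowed exactly when it starts at position $n$. So the allowed routes from $w^+$ are obtained by appending $n+1$ to the allowed routes $\gamma$ from $w$, and the remaining permutation is then $v_\gamma^+$. Now apply Lemma~\ref{lem:generate} and induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{proofmain}

Fix $n\ge2$. If $u\in S_n$ has one-line notation $v(1)+1,\dots,v(n-1)+1,1$, write $\Phi(u)=\g^q_v(x,y')$. We first characterize the left side of \eqref{eq:branch} by a linear system.

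\begin{proposition}\label{prop:system}
The family $F_w=\g^q_w(x,y)$, for $w\in S_n$, is the unique family of polynomials satisfying
\begin{align}
F_w&=D_{[n-1]}(y_1)\,\Phi(w)&&\text{if }w(n)=1,\label{eq:boundary}\\
(x_k-y_1)F_w&=\sum_{j\in[n]\setminus\{k\}}c(w,j)\,F_{wt_{kj}}&&\text{if }w(k)=1\text{ and }k<n.\label{eq:interior}
\end{align}
\end{proposition}

\begin{proof}
Suppose $w=v(1)+1,\dots,v(n-1)+1,1$, and let $w_0'$ be the longest element of $S_{n-1}$. Then $ww_0=1\times(vw_0')$, so $\partial^y_{ww_0}$ does not involve $y_1$. The product in \eqref{eq:def} equals $D_{[n-1]}(y_1)\,\g^q_{w_0'}(x,y')$, and \eqref{eq:boundary} follows.

Now suppose $w(k)=1$ with $k<n$. Subtract Theorem~\ref{thm:monk} for $k-1$ from Theorem~\ref{thm:monk} for $k$, reading the former as $0=0$ when $k=1$. The left side becomes $(x_k-y_1)\g^q_w$. On the right, the transpositions $t_{kj}$ with $j>k$ remain with sign $+$, and the transpositions $t_{jk}$ with $j<k$ remain with sign $-$. Since $w(k)=1$, the former increase length and the latter decrease it. No $j>n$ occurs, by \eqref{eq:length}, because then $k<n<j$ and $w(k)<w(n)<w(j)$. This proves \eqref{eq:interior}.

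For uniqueness, let $(\Delta_w)$ be the difference of two solutions, and suppose it is not zero. Choose a nonzero $\Delta_w$ of largest degree in $y_1$. By \eqref{eq:boundary} we have $w(n)\ne1$, so \eqref{eq:interior} applies. Its left side has larger degree in $y_1$ than its right side, a contradiction.
\end{proof}

To check \eqref{eq:interior} for the right side of \eqref{eq:branch}, we must understand walks that return to their starting position.

\begin{lemma}\label{lem:loops}
Let $w(k)=1$, and let $j_1,\dots,j_r$ be distinct elements of $[n]\setminus\{k\}$.
\begin{itemize}
\item[(a)] If $r=1$, the walk $\lambda=(k,j_1,k)$ satisfies $w\lambda=w$. Its weight $c(w,\lambda)$ is $-q_{\min(j_1,k)}$ if $|j_1-k|=1$, and is $0$ otherwise.
\item[(b)] If $r\ge2$, let $\lambda_i=(k,j_i,\dots,j_r,j_1,\dots,j_{i-1},k)$ for $1\le i\le r$. Then the permutations $w\lambda_i$ are all equal, and $\sum_{i=1}^r c(w,\lambda_i)=0$.
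\end{itemize}
\end{lemma}

\begin{proof}
Let $\epsilon$ be a new variable and put $z_a=\epsilon^{2a}q_1\cdots q_{a-1}$. If $u(a)=1$ and $b\ne a$, define
\[
c_\epsilon(u,b)=\epsilon^{\ell(ut_{ab})-\ell(u)-1}\,\frac{z_a}{z_a-z_b}
=\begin{cases}
\dfrac{\epsilon^{\delta(u,b)}}{1-\epsilon^{2(b-a)}q_{ab}},& b>a,\\[3ex]
\dfrac{-\epsilon^{\delta(u,b)}\,q_{ba}}{1-\epsilon^{2(a-b)}q_{ba}},& b<a.
\end{cases}
\]
Since $\delta(u,b)\ge0$, this is a power series in $\epsilon$ with constant term $c(u,b)$. Therefore, for any walk $\omega=(k_0,\dots,k_m)$ from $w$, the weight $c(w,\omega)$ is the constant term of
\begin{equation}\label{eq:eps}
c_\epsilon(w,\omega)=\epsilon^{\ell(w\omega)-\ell(w)-m}\prod_{i=1}^m\frac{z_{k_{i-1}}}{z_{k_{i-1}}-z_{k_i}}.
\end{equation}

For (a), it is clear that $w\lambda=w$. Write $\{j_1,k\}=\{a<b\}$. Then \eqref{eq:eps} gives
\[
c_\epsilon(w,\lambda)=-\epsilon^{-2}\frac{z_az_b}{(z_a-z_b)^2}
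=\frac{-\epsilon^{2(b-a-1)}q_{ab}}{(1-\epsilon^{2(b-a)}q_{ab})^2},
\]
which has the stated constant term.

For (b), read the indices of the $j_s$ modulo $r$. Following the transpositions shows that $w\lambda_i$ has the entry $w(j_{s+1})$ in position $j_s$ for every $s$, and agrees with $w$ elsewhere. This permutation $w'$ does not depend on $i$. Set
\[
K=\epsilon^{\ell(w')-\ell(w)-r-1}\,z_k\prod_{s=1}^r\frac{z_{j_s}}{z_{j_s}-z_{j_{s+1}}},
\]
whose denominators are nonzero because $r\ge2$. By \eqref{eq:eps},
\[
c_\epsilon(w,\lambda_i)=K\,\frac{z_{j_{i-1}}-z_{j_i}}{(z_k-z_{j_i})(z_{j_{i-1}}-z_k)}
=K\left(\frac1{z_k-z_{j_i}}-\frac1{z_k-z_{j_{i-1}}}\right).
\]
The sum over $i$ telescopes to zero. Taking constant terms proves (b).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:branch} and~\ref{thm:main}]
Abbreviate $D_U=D_U(y_1)$, and let
\[
T_w=\sum_{\gamma\in R(w)}c(w,\gamma)\,D_{[n]\setminus\gamma}\,\Phi(w\gamma)
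\]
be the right side of \eqref{eq:branch}. We verify the two equations of Proposition~\ref{prop:system}. If $w(n)=1$, the only route in $R(w)$ is $(n)$, so \eqref{eq:boundary} holds.

Suppose $w(k)=1$ with $k<n$. Expanding each $T_{wt_{kj}}$ gives
\begin{equation}\label{eq:expand}
\sum_{j\ne k}c(w,j)\,T_{wt_{kj}}=\sum_\omega c(w,\omega)\,D_{[n]\setminus\{k_1,\dots,k_m\}}\,\Phi(w\omega).
\end{equation}
Here $\omega=(k,k_1,\dots,k_m)$ runs over the walks from $w$ for which $(k_1,\dots,k_m)$ is a route. Such a walk returns to $k$ at most once. Let $\gamma\in R(w)$ be the part of $\omega$ starting at its last visit to $k$, and put $U=[n]\setminus\gamma$. Then either $\omega=\gamma$, or $\omega$ is a loop $(k,j_1,\dots,j_r,k)$ followed by $\gamma$, where $r\ge1$ and $j_1,\dots,j_r$ are distinct elements of $U$. Every such choice occurs exactly once. We fix $\gamma$ and add the corresponding terms of \eqref{eq:expand}.

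\begin{itemize}
\item The walk $\omega=\gamma$ contributes $c(w,\gamma)\,D_{U\cup\{k\}}\,\Phi(w\gamma)$.
\item By Lemma~\ref{lem:loops}(a), the loops with $r=1$ contribute
\[
-c(w,\gamma)\,\Phi(w\gamma)\sum_{j\in U,\ |j-k|=1}q_{\min(j,k)}D_{U\setminus\{j\}}.
\]
\item Group the loops with $r\ge2$ into classes under rotation of $(j_1,\dots,j_r)$. By Lemma~\ref{lem:loops}(b), the loops $\lambda_1,\dots,\lambda_r$ in one class lead to the same permutation $w'$. Together they contribute
\[
\Bigl(\sum_{i=1}^r c(w,\lambda_i)\Bigr)\,c(w',\gamma)\,D_{U\setminus\{j_1,\dots,j_r\}}\,\Phi(w'\gamma)=0.
\]
\end{itemize}
By \eqref{eq:D}, the total is $(x_k-y_1)\,c(w,\gamma)\,D_U\,\Phi(w\gamma)$. Summing over $\gamma$ gives $(x_k-y_1)T_w$, which is \eqref{eq:interior}. Hence $T_w=\g^q_w(x,y)$, proving Theorem~\ref{thm:branch}.

For an allowed route $\gamma$, the product $c(w,\gamma)D_{[n]\setminus\gamma}(y_1)$ is the total weight of the first columns with route $\gamma$. For any other route it is zero. Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:generate} by induction on $n$, both sides being $1$ when $n=1$.
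\end{proof}

\section{Uniqueness}\label{unique}

One might hope for a simpler quantum version of \eqref{eq:classical}, obtained by adding a few tiles as in \cite{QBPD}. We show that this is impossible if the columns are to remain independent.

\begin{definition}\label{def:model}
A \emph{columnwise model} consists of finite sets $\mathcal C_N$ for $N\ge1$. Each $C\in\mathcal C_N$ has a permutation $\sigma(C)\in S_N$ and a weight $f_C(t)\in\Z[x,q][t]$. A \emph{diagram} for $w\in S_n$ is a sequence $(C_1,\dots,C_n)$ with $C_j\in\mathcal C_{n+1-j}$ such that
\[
w=\bigl(1^{n-1}\times\sigma(C_n)\bigr)\cdots\bigl(1\times\sigma(C_2)\bigr)\,\sigma(C_1),
\qquad \ell(w)=\sum_{j=1}^n\ell(\sigma(C_j)).
\]
Its weight is $\prod_j f_{C_j}(y_j)$. The model is \emph{valid} if, for all $n$ and all $w\in S_n$, the weights of the diagrams for $w$ add up to $\g^q_w(x,y)$.
\end{definition}

This covers every tiling rule on the staircase with the following properties of ordinary pipe dreams. Each tile lies within one column, and its weight depends on the column only through $y_j$. One pipe enters each cell from the left, and one pipe leaves through the top of each column. No two pipes cross twice. Inside a column, the pipes may do anything.

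Reduced QPDs form a valid columnwise model. Indeed, \eqref{eq:telescope} with $w=\sigma_\gamma$ gives $\ell(\sigma_\gamma)\le d(\gamma)$. So a QPD $P$ with routes $\gamma_1,\dots,\gamma_n$ and permutation $w$ satisfies
\[
\ell(w)\le\sum_j\ell(\sigma_{\gamma_j})\le\sum_j d(\gamma_j)=\deg\bwt(P).
\]
It is reduced exactly when both inequalities are equalities. We may therefore take $\mathcal C_N$ to be the set of columns of height $N$ with $\ell(\sigma_\gamma)=d(\gamma)$.

\begin{theorem}\label{thm:unique}
In a valid columnwise model, let $a_\sigma(t)$ be the total weight of the columns in $\mathcal C_N$ with permutation $\sigma\in S_N$. If $\sigma=\sigma_\gamma$ for a route $\gamma=(k_0,\dots,k_m)$ in $[N]$ with $\ell(\sigma_\gamma)=d(\gamma)$, then
\[
a_\sigma(t)=D_{[N]\setminus\gamma}(t)\prod_{i:\ k_{i-1}>k_i}\bigl(-q_{k_ik_{i-1}}\bigr).
\]
Otherwise $a_\sigma(t)=0$.
\end{theorem}

\begin{proof}
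For $N=1$, validity gives $a_\sigma=1$. For $N\ge2$ and $w\in S_N$, separate the first column from the others and use validity in sizes $N$ and $N-1$. This gives
\[
\g^q_w(x,y)=\sum_{\substack{w=(1\times v)\sigma\\ \ell(w)=\ell(v)+\ell(\sigma)}}a_\sigma(y_1)\,\g^q_v(x,y').
\]
The term in which $v$ is the identity is $a_w(y_1)$, and every other term has $\ell(\sigma)<\ell(w)$. By induction on length, the polynomials $a_w$ are the same in all valid models. The stated values are those of the QPD model.
\end{proof}

\begin{corollary}\label{cor:tiles}
For each $m\ge1$, every valid columnwise model has a column of height $2m+1$ whose weight has degree at least $2m^2$. In particular, no valid columnwise model is made from finitely many tiles, each with a weight of fixed degree.
\end{corollary}

\begin{proof}
Consider the spiral route
\[
\gamma=(m+1,\ m,\ m+2,\ m-1,\ \dots,\ 2m,\ 1,\ 2m+1).
\]
It visits every row, and its drops have lengths $1,3,\dots,2m-1$. So $d(\gamma)=2m^2$. By \eqref{eq:sigma},
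\[
\sigma_\gamma=2m+1,\ 2m,\ \dots,\ m+2,\ 1,\ m+1,\ m,\ \dots,\ 2,
\]
which has length $\binom{2m+1}{2}-m=2m^2$. By Theorem~\ref{thm:unique}, $a_{\sigma_\gamma}$ is a nonzero monomial of degree $2m^2$. If all tile weights had degree at most $b$, then every column of this height would have degree at most $b(2m+1)$. This fails for large $m$.
\end{proof}

\begin{example}\label{ex:1432}
By Lemma~\ref{lem:generate}, the monomial weights of the QPDs of $213$, $132$, $231$, $312$ and $321$ are the terms of
\[
x_1,\qquad x_1+x_2,\qquad x_1x_2+q_1,\qquad x_1^2-q_1,\qquad x_1^2x_2+q_1x_1,
\]
respectively. There are five allowed routes from $w=1432$, listed in Table~\ref{tab:1432}. Thus $|\QPD(1432)|=11$.
\end{example}

\begin{table}[h]
\centering
\begin{tabular}{l c l c}
Route $\gamma$ & $v_\gamma$ & Sum of monomial weights & Number of QPDs\\
\hline
$(1,4)$ & $132$ & $(x_2x_3+q_2)(x_1+x_2)$ & $4$\\
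$(1,2,4)$ & $312$ & $x_3(x_1^2-q_1)$ & $2$\\
$(1,3,4)$ & $231$ & $x_2(x_1x_2+q_1)$ & $2$\\
$(1,2,3,4)$ & $321$ & $x_1^2x_2+q_1x_1$ & $2$\\
$(1,3,2,4)$ & $213$ & $-q_2x_1$ & $1$
\end{tabular}
\caption{The QPDs of $1432$, sorted by their first route.}
\label{tab:1432}
\end{table}

\begin{corollary}\label{cor:nobijection}
In no valid columnwise model is there a bijection from the diagrams for $1432$ to $\QBPD(1432)$ that preserves monomial weights.
\end{corollary}

\begin{proof}
Suppose there is one. Then every diagram for $1432$ has weight $\pm$ a monomial at $y=0$. Group the diagrams by their sequence of column permutations. By Theorem~\ref{thm:unique}, each group has the same total weight as the set of QPDs with that sequence. Those QPDs share their routes, so their monomial weights all have the same sign. Hence the group has at least as many elements as that set of QPDs. By Example~\ref{ex:1432}, there are at least $11$ diagrams. But $|\QBPD(1432)|=9$ by \cite[Table~1]{QBPD}.
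\end{proof}

\section{Cancellation Analysis}\label{cancel}

The sign of $\wt(P)$ is $-1$ raised to the number of drops. No cancellation occurs among QPDs with the same routes. It can occur between different routes, as with the terms $\pm q_2x_1$ in Table~\ref{tab:1432}. On the other hand, $2143$ has three QPDs, with monomial weights $x_1^2$, $x_1x_2$ and $x_1x_3$, whereas it has five QBPDs, two of which cancel \cite[Section~4]{QBPD}. So neither model is always the smaller one.

The authors of \cite{QBPD} looked for natural classes of permutations on which their formula has no cancellation. For QPDs there is such a class defined by pattern avoidance.

\begin{proposition}\label{prop:positive}
If $w$ avoids $312$ and $1432$, then no element of $\QPD(w)$ has a drop. Thus Theorem~\ref{thm:main} writes $\g^q_w(x,y)$ without cancellation, as a sum of products of the $x_i-y_j$ and the $q_i$.
\end{proposition}

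\begin{proof}
We use induction on $n$. Let $\gamma=(k_0,\dots,k_m)$ be an allowed route from $w$. It suffices to show that $\gamma$ is increasing and that $v_\gamma$ avoids both patterns.

Suppose that $k_0<\dots<k_i$ and $j=k_{i+1}<k_i$. After this step, position $k_i$ holds $w(j)$ for the rest of the walk. The route must later jump over $k_i$ to some position $b>k_i$, and \eqref{eq:defect} then gives $w(j)>w(b)$. If $j<k_0$, the entries $w(j),1,w(b)$ form a $312$. Otherwise $k_{s-1}<j<k_s$ for some $s\le i$, and \eqref{eq:defect} gives $w(j)>w(k_s)$. If $w(k_s)<w(b)$, then $w(j),w(k_s),w(b)$ form a $312$. If $w(k_s)>w(b)$, then $1,w(j),w(k_s),w(b)$ form a $1432$. So $\gamma$ is increasing.

Write $w=A\,1\,B$ in one-line notation. Avoidance of $312$ makes every entry of $A$ smaller than every entry of $B$. The word $B$ avoids $312$ and $321$, so each of its entries has at most one smaller entry to its right. We have $w\gamma=A\,B'\,1$, where by \eqref{eq:defect} the word $B'$ is obtained from $B$ by moving entries leftward past larger entries. So $B'$ has the same property. In an occurrence of $312$ or $1432$ in $AB'$, the largest entry has two smaller entries to its right, and therefore lies in $A$. Then the whole occurrence lies in $A$, which is impossible. Hence $v_\gamma$ avoids both patterns.
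\end{proof}

This class contains $w_0$ and $2143$. Woodruff \cite{Woo} showed that it consists of the permutations whose Schubert polynomial is a single standard elementary monomial, which already implies positivity at $y=0$.

\section{Future Directions}\label{future}

Corollaries~\ref{cor:tiles} and~\ref{cor:nobijection} concern columnwise models. They leave open the possibility of a staircase model in which neighboring columns share extra information, for example through horizontal dominoes.

It would be natural to extend Theorem~\ref{thm:main} to quantum Grothendieck polynomials and to the other classical types. One would need analogues of the factorization \eqref{eq:boundary} and of Lemma~\ref{lem:loops}.

Finally, the main problem in this area remains to find a positive combinatorial rule for products of quantum Schubert polynomials, extending the rule of \cite{HY} to all three-point Gromov--Witten invariants of the flag variety.

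\end{document}
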